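\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}

\begin{document}

\title{Thirteen arcs force two circles through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A grid consists of pairwise disjoint red circular arcs and pairwise disjoint blue circular arcs such that each red arc meets each blue one. We prove that a grid in $\R^n$ with $13$ red arcs and a sufficiently large absolute number of blue arcs lies on a single surface carrying two families of circles. The number $13$ is sharp for every $n\ge3$: with $12$ red arcs, even infinitely many blue arcs do not suffice. For $n=3$ this gives a finite form of the Skopenkov--Krasauskas classification, with no regularity assumptions. It also answers their curved chessboard problem in the negative. A further example answers in the negative Bobenko's question on ten red and ten blue circles.

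The proof turns circles on a real conic bundle into a spherical code.

\smallskip
\noindent{\bf Keywords}: M\"obius geometry, circle, incidence theorem, conic bundle, spherical code

\noindent{\bf 2020 MSC}: 51B10, 14J26, 14P05, 52C35
\end{abstract}

\section{Introduction}

Three skew lines in space lie on a doubly ruled quadric, together with all lines that meet the three of them. What replaces the number three if lines are replaced by circular arcs? We show that the answer is thirteen, in every dimension.

We work in the sphere $S^n$, $n\ge 3$, which is equivalent to working in $\R^n$ by stereographic projection. A \emph{$(k,l)$-grid} consists of $k$ pairwise disjoint \emph{red} circular arcs and $l$ pairwise disjoint \emph{blue} ones, such that each red arc meets each blue arc. An irreducible real algebraic surface in $S^n$ is \emph{celestial} if, through each point of some smooth two-dimensional open piece, it contains two transversal circles depending analytically on the point. A \emph{Darboux cyclide} is the intersection of $S^3$ with another quadric, or the stereographic image of this intersection.

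\begin{mainthm}\label{main}
\textup{(a)} There is a constant $N$, independent of $n$, such that every $(13,N)$-grid in $S^n$ is contained in a celestial surface.

\textup{(b)} There is a $(12,\infty)$-grid in $S^3$ such that no nine of its red arcs are contained in a celestial surface or in a Darboux cyclide.
\end{mainthm}

In three dimensions the surfaces can be listed.

\begin{cor}\label{cor3}
Every $(13,N)$-grid in $\R^3$ is taken by a M\"obius transformation into the Zariski closure of one of the following sets:
\begin{itemize}
\item[\textup{(E)}] the pointwise sum of two circles in $\R^3$;
\item[\textup{(C)}] the stereographic image of the pointwise quaternionic product of two circles in $S^3$;
\item[\textup{(D)}] a Darboux cyclide.
\end{itemize}
If $13$ is replaced by $12$, this is false for every $N$.
\end{cor}

We also show that the expected closure theorem for ten circles of each colour fails.

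\begin{thm}\label{ten}
There are ten pairwise disjoint red circles and ten pairwise disjoint blue circles in $\R^3$ such that $99$ of the red--blue pairs have exactly one common point and the remaining pair is disjoint.
\end{thm}

\subsection*{Background}

The study of surfaces with two families of circles goes back to Darboux. Schicho \cite{Sch} classified surfaces with two families of conics. Skopenkov and Krasauskas \cite[Main Theorem~1.1]{SK} proved the following: \emph{an analytic surface in $\R^3$ containing two transversal circular arcs through each point, depending analytically on the point, is M\"obius equivalent to a subset of \textup{(E)}, \textup{(C)} or \textup{(D)}}. Frischauf, Lubbes and Schr\"ocker \cite{FLS} gave another proof and a refinement. In higher dimensions, Koll\'ar \cite{K} described the surfaces with infinitely many circles through each point, and Lubbes \cite{L} found all possible degrees and numbers of families. All these results start from two continuous families of curves.

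Guth and Zahl \cite{GZ} proved that curves of bounded degree in three-space with many intersection points cluster on doubly ruled surfaces. Their theorem applies to grids in which both colours are sufficiently numerous, and gives no specific size. In \cite[\S5]{SK} it was asked whether every $(9,9)$-grid, a ``curved chessboard'', lies on (C), (D) or (E). This was proposed there as the strongest form of the classification. The same section records Bobenko's question whether the last incidence among ten red and ten blue circles follows from the other $99$.

Theorems~\ref{main}(b) and~\ref{ten} answer both questions in the negative. Theorem~\ref{main}(a) gives the correct replacement for the first one. It is sharp in the number of red arcs. We do not compute $N$, and the least size of a \emph{square} grid forcing a celestial surface remains unknown. The classification \cite{SK} is used only to deduce Corollary~\ref{cor3}.

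\subsection*{Plan of the proof}

A surface is \emph{circled} if it is swept by an irreducible one-parameter algebraic family of conics, infinitely many of which are circles in $S^n$. The conics of the family are its \emph{generators}. A circle on the surface is a \emph{directrix} if a general generator meets it at a point that moves with the generator. The number of such points, $1$ or $2$, is the \emph{weight} of the directrix.

A pigeonhole argument places the red arcs of a $(13,N)$-grid on directrices of a circled surface. The heart of the paper is the following bound, which has no restriction on the degree or the singularities.

\begin{thm}\label{twelve}
If a circled surface in $S^n$ is not celestial, then the sum of the weights of its directrices is at most $12$.
\end{thm}

\subsection*{Main tools}

Consider a typical circled surface of degree $2e$ in $S^3$. Exactly $2e$ of its generators split into two complex lines. A directrix of weight $1$ meets one line from each pair. The sphere has no real lines, so these choices come in complex conjugate pairs, and the directrix is encoded by a vector $v\in\{\pm1\}^e$. If $d_i$ generators pass through a general point of the $i$-th directrix, then
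\[
\langle v_i,v_j\rangle\le 2(d_i+d_j)-e\quad(i\ne j),\qquad\qquad \sum_i(d_i-1)\le 2e-4 .
\]
The first inequality says that the vectors are far apart unless the multiplicities $d_i$ are large. The second says that the multiplicities cannot be large. Together they leave no room for thirteen vectors.

For an arbitrary surface we construct the vectors in the N\'eron--Severi space. Codes were used to count negative curves on surfaces by Chinburg and Stover \cite{CS}. The estimates for vectors that we need are classical \cite{R,LS}. Intersection theory on the minimal resolution is also the main tool in \cite{L}. Our extremal surface is a double cover of a ruled cubic; isolated complex circles on ruled cubics appear in \cite[Example~3.8]{NS}.

\subsection*{Organization of the paper}

Section~\ref{s-fib} studies the fibration by generators. Theorem~\ref{twelve} is proved in \S\ref{s-count}. Theorems~\ref{main}(b) and~\ref{ten} are proved in \S\ref{s-ex}. In \S\ref{s-end} we prove Theorem~\ref{main}(a) and Corollary~\ref{cor3}. Standard facts on algebraic surfaces can be found in \cite{BHPV}.

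\section{Fibration results}\label{s-fib}

All varieties are complex and projective. Let $Q\subset P^{n+1}$ be the quadric defined by the form $q=x_1^2+\dots+x_{n+1}^2-x_0^2$. Its real points form $S^n$, and we identify a circle with the corresponding complex conic. The plane of a circle, or of a general generator, meets $Q$ exactly along this conic. Hence two distinct such conics have at most two common points.

\begin{lem}\label{nine}
\textup{(a)} A celestial surface has degree at most $8$.

\textup{(b)} If a circle has nine points on a surface $\Psi\subset Q$ of degree at most $8$, then it lies on $\Psi$.
\end{lem}

\begin{proof}
(a) This is known \cite{Sch,L}; here is a proof. Let $H$ be the hyperplane class on a resolution. Only countably many curves on it have negative square. So the two circles through a suitable point have strict transforms $F,G$ with $F^2,G^2\ge0$ and $F\cdot G\ge1$. The Hodge index theorem gives
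\begin{equation}\label{hodge}
2(F\cdot G)\,H^2\le (F+G)^2H^2\le \bigl(H\cdot(F+G)\bigr)^2=16 .
\end{equation}

(b) Otherwise the plane of the circle meets $\Psi$ in a finite set of at least nine points. This contradicts the refined B\'ezout theorem \cite[\S12.3]{F}.
\end{proof}

Fix a circled surface $\Phi\subset Q$. It is real and irreducible. Let $S\to\Phi$ be the minimal resolution of its normalization. No $(-1)$-curve is contracted by this map, and complex conjugation lifts to $S$. Denote by $H$ the hyperplane class and by $F$ the strict transform of a general generator. Then $F\cong P^1$ and $H\cdot F=2$. Since $F$ moves, $F^2\ge0$.

\begin{lem}\label{moving}
The surface $\Phi$ is celestial in each of the following cases:

\textup{(a)} $F^2>0$;

\textup{(b)} $F^2=0$, and some real curve $G\subset S$ with $G^2\ge0$ and $G\cdot F>0$ is mapped isomorphically onto a circle.
\end{lem}

\begin{proof}
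The surface $S$ is rational. In case (a) it contains a smooth rational curve of positive square. In case (b) it is ruled over a curve dominated by $G$. On a rational surface, a smooth rational curve $C$ with $C^2\ge0$ moves in a linear system without base points, which cuts a complete system on $C$. If $C$ is real and is mapped isomorphically onto a circle, then the same holds for the nearby real members.

Choose $F$ over a circle. In case (a), take a nearby real curve $G\in|F|$ crossing $F$ transversally at a real point $p$. In case (b), choose $F$ through a general real point $p$ of $G$. In both cases include each of $F,G$ in a real pencil for which $p$ is not a base point. The two pencils give a net of circles on a neighbourhood of $p$ in $S(\R)$. An open subset of this neighbourhood is embedded in $S^n$.
\end{proof}

\emph{In the rest of this section we assume that $F^2=0$.} Then $F$ is a fibre of a real morphism $\pi\colon S\to B$ onto a smooth curve \cite[V.4.3]{BHPV}. General fibres correspond bijectively to general generators. The surface $\Phi$ is not contained in $P^3$, because on a $2$-sphere we would have $F^2=2$.

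The planes of the generators define a rank $3$ subbundle $W\subset B\times\C^{n+2}$. Put $w:=-\deg W$; this is the degree of the family of planes in the Pl\"ucker embedding. Let $\Lambda$ be the orthogonal complement of $H$ and $F$ in $\mathrm{NS}(S)\otimes\R$. It is negative definite by the Hodge index theorem. Write $K_{S/B}:=K_S-\pi^*K_B$.

\begin{lem}\label{canonical}
There are integers $e\ge2$ and $0\le\eps\le e/2$ such that
\[
H^2=2e,\qquad K_{S/B}\equiv -H+(e-\eps)F,\qquad e\le w\le e+\eps .
\]
The subspace of $\Lambda$ fixed by complex conjugation has dimension at most $e$. If $n=3$, then $\eps$ is even.
\end{lem}

\begin{proof}
Near a point $b\in B$ with local parameter $t$, the form $q|_W$ can be diagonalized:
\[
q|_W=t^{\tau}\,(y^2+t^{l}x^2+t^{m}z^2),\qquad \tau\ge0,\quad 0\le l\le m .
\]
Put $j:=\lfloor l/2\rfloor$. Let $T$ and $J$ be the sums of $\tau$ and of $j$ over all $b\in B$.

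The expressions in parentheses define an irreducible surface $X$ of class $2H-TF$ in the bundle $P(W)$ of planes. It is birational to $\Phi$. We have $H^3=w$ and $K_{P(W)/B}\equiv-3H+wF$ on $P(W)$. Therefore
\[
\deg\Phi=2w-T,\qquad K_{X/B}\equiv -H+(w-T)F .
\]

The substitution $y=t^jy'$ replaces $(l,m)$ by $(l',m'):=(l-2j,m-2j)$. If $l'=0$, the new surface is smooth or has a singular point of type $A_{m'-1}$. If $l'=1$, it has singularities of type $D_{m'+1}$, where $D_2=2A_1$ and $D_3=A_3$. So the substitution gives the normalization of $X$, and the normalization has only du Val singularities. Since $dt\wedge dx/y'=t^j\,dt\wedge dx/y$, normalization subtracts $jF$ from the canonical class.

The morphism $S\to X$ contracts no $(-1)$-curves, because $S\to\Phi$ contracts none. So $S$ is the minimal resolution of these du Val singularities, and
\[
K_{S/B}\equiv-H+(w-T-J)F .
\]

Now let $b$ be real. The restriction of a Lorentzian form to a real subspace has kernel of dimension at most one, and is semidefinite if it is degenerate. Hence $\tau=l=0$ at $b$. If $m>0$, the fibre of $X$ consists of two conjugate lines. The fibre of $S$ is then a chain of $m+1$ curves, which is reversed by conjugation.

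Nonreal points of $B$ come in conjugate pairs, so $T$ and $J$ are even. Put $e:=w-T/2$ and $\eps:=T/2+J$. The three displayed assertions of the lemma follow. Also $e\ge2$, because a surface of degree $2$ lies in $P^3$. If $n=3$, then $Q$ contains no planes, so $T=0$ and $\eps=J$ is even.

The surface $S$ is obtained from a $P^1$-bundle by $\dim\Lambda$ blow-ups. Hence
\[
\dim\Lambda=-K_{S/B}^2=2e-4\eps ,
\]
and in particular $\eps\le e/2$. Moreover, $\Lambda=\bigoplus_b\Lambda_b$, where $\Lambda_b$ is isomorphic to the span of the components of the fibre over $b$, taken modulo $F$. For nonreal $b$, conjugation interchanges $\Lambda_b$ and $\Lambda_{\bar b}$. For real $b$, we have $\dim\Lambda_b=m$ and the fixed part has dimension $\lfloor m/2\rfloor$. So the fixed part of $\Lambda$ has dimension at most $\frac12\dim\Lambda\le e$.
\end{proof}

By adjunction, each section $\sigma$ of $\pi$ satisfies
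\begin{equation}\label{square}
\sigma^2=-K_{S/B}\cdot\sigma=H\cdot\sigma-e+\eps .
\end{equation}

For a directrix $\alpha$, let $\sigma_\alpha\subset S$ be the union of the irreducible curves that are mapped onto $\alpha$ and are not contained in fibres. This is a real curve. The weight of $\alpha$ equals $a_\alpha:=\sigma_\alpha\cdot F$. Let $d_\alpha$ be the degree of the map $\sigma_\alpha\to\alpha$, so that $H\cdot\sigma_\alpha=2d_\alpha$.

A general fibre is embedded in $Q$. Hence each of the $a_\alpha$ moving points of a general generator on $\alpha$ lies on $d_\alpha-1$ other general generators corresponding to points of $\sigma_\alpha$. The moving points on different directrices are distinct.

\begin{lem}\label{mult}
For any finite set of directrices, the sum $D:=\sum_\alpha a_\alpha(d_\alpha-1)$ satisfies $D\le 2e-4$ if $e\ge3$, and $D\le1$ if $e=2$.
\end{lem}

\begin{proof}
Let $\beta$ be a general generator and let $F=\pi^{-1}(b)$ be its fibre. By the preceding paragraph, $D$ distinct points of $S\setminus F$ are mapped to the moving points of $\beta$.

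\emph{Case 1: the generators have no common point.} Then $\beta$ avoids the images of the contracted curves, so its preimage is the union of $F$ and a finite set. Consider the linear system cut by the hyperplanes containing the plane of $\beta$. Its fixed part is $kF$ for some $k\ge1$. Its moving part has finitely many base points, including our $D$ points. Thus $D\le(H-kF)^2\le 2e-4$.

\emph{Case 2: the generators have a common point.} Let $L\subset W$ be the corresponding constant line subbundle. Each of our $D$ points lies on a generator having two common points with $\beta$. These generators are distinct, and their planes meet the plane of $\beta$ along lines. So the map of bundles
\[
W/L\to B\times(\C^{n+2}/W_b)
\]
has rank at most $1$ at $D$ points other than $b$. It vanishes at $b$.

Suppose that some $2\times2$ minor of this map is not identically zero. The minor is a section of a line bundle of degree $w$ with a double zero at $b$. By Lemma~\ref{canonical},
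\[
D\le w-2\le\lfloor 3e/2\rfloor-2 ,
\]
which gives the required bounds.

Otherwise any two planes of the family share a line. The planes do not all lie in one $P^3$, so they all contain one line. Then two general generators can meet only at the fixed points where this line meets $Q$. Hence $D=0$.
\end{proof}

\begin{lem}\label{quartic}
If $e=2$ and there are at least two directrices, then $\Phi$ is celestial.
\end{lem}

\begin{proof}
By Lemma~\ref{mult}, some directrix $\alpha$ has $d_\alpha=1$. Then $\sigma_\alpha\cong\alpha$, and $B$ is rational. By Lemma~\ref{canonical}, $K_S\equiv-H-\eps F$. Hence $K_S\cdot\sigma_\alpha\le-2$, so $\sigma_\alpha^2\ge0$. Apply Lemma~\ref{moving}(b).
\end{proof}

\section{Counting results}\label{s-count}

In this section we prove Theorem~\ref{twelve}. Let $\Phi$ be a circled surface that is not celestial. By Lemma~\ref{moving}(a) we have $F^2=0$. By Lemma~\ref{quartic} we may assume that $e\ge3$.

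Equip $\Lambda$ with the Euclidean product $\langle u,v\rangle:=-u\cdot v$. Let $\alpha_i$ be directrices of weight $1$. Write $\sigma_i$ and $d_i$ for $\sigma_{\alpha_i}$ and $d_{\alpha_i}$. Each $\sigma_i$ is a real section. Define $v_i\in\Lambda$ by
\[
\sigma_i\equiv\tfrac12H+\bigl(d_i-\tfrac e2\bigr)F+\tfrac1{\sqrt2}\,v_i .
\]

\begin{lem}\label{code}
The vectors $v_i$ lie in a space of dimension at most $e$. They satisfy $|v_i|^2=e-2\eps\le e$, and for $i\ne j$,
\[
\langle v_i,v_j\rangle=2(d_i+d_j)-e-2\,\sigma_i\cdot\sigma_j\le 2(d_i+d_j)-e .
\]
\end{lem}

\begin{proof}
The vectors are fixed by conjugation, so the dimension bound follows from Lemma~\ref{canonical}. Multiplying out gives
\[
\sigma_i\cdot\sigma_j=d_i+d_j-\tfrac e2-\tfrac12\langle v_i,v_j\rangle
\]
for all $i,j$. For $i=j$ use~\eqref{square}. For $i\ne j$ use $\sigma_i\cdot\sigma_j\ge0$.
\end{proof}

We use two classical facts on nonzero vectors in $\R^e$ with pairwise nonpositive products. There are at most $2e$ of them \cite{R}. If, in addition, they all have negative product with some fixed vector, then they are linearly independent.

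Call a directrix \emph{simple} if $a_\alpha=d_\alpha=1$.

\begin{lem}\label{simple}
There are at most $8$ simple directrices. For $e\ge5$ there are at most $1+e/(e-4)$.
\end{lem}

\begin{proof}
Take $s$ simple directrices. By Lemma~\ref{moving}(b) and~\eqref{square}, we have $\sigma_i^2=2-e+\eps<0$.

Let $e=3$. Then $\eps=0$ and $|v_i|^2=3$. For $i\ne j$, the product $\langle v_i,v_j\rangle$ is an odd integer not exceeding $1$. So the vectors are distinct, and the product of two nonparallel ones is $\pm1$. Suppose they lie on $r$ lines through the origin, and choose one vector on each line. The Gram matrix $G$ of the chosen vectors has rank at most $3$, so
\[
9r+r(r-1)=\operatorname{tr}G^2\ge\tfrac13(\operatorname{tr}G)^2=3r^2 .
\]
Thus $r\le4$ and $s\le8$.

Let $e=4$. Then $\eps\le1$, so the vectors are nonzero. Their pairwise products are nonpositive, so $s\le8$.

Let $e\ge5$. Then $0\le|\sum v_i|^2\le se-s(s-1)(e-4)$. Hence $s\le1+e/(e-4)\le6$.
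\end{proof}

\begin{lem}\label{one}
There are at most $12$ directrices of weight $1$.
\end{lem}

\begin{proof}
Suppose that there are $13$. Lemma~\ref{mult} gives $\sum d_i\le2e+9$. By Lemma~\ref{code},
\[
0\le\Bigl|\sum v_i\Bigr|^2\le 13e+48\sum d_i-156e\le 432-47e .
\]
Hence $e\le9$.

Suppose that $s$ of the $13$ directrices are simple, and that $m$ of them are \emph{double}, that is, have $d_i=2$. Lemma~\ref{mult} gives $m+2(13-s-m)\le2e-4$. Since $m\le13-s$, we obtain
\begin{equation}\label{sm}
s\ge17-2e,\qquad m\ge30-2e-2s .
\end{equation}
The product of two simple vectors is at most $4-e$. The product of a simple and a double vector is at most $6-e$. The product of two double vectors is at most $8-e$. Let $Y$ be the sum of the simple vectors and $Z$ the sum of the double ones.

\emph{Case $e=3,4,5,6$.} By~\eqref{sm}, $s$ is at least $11,9,7,5$, respectively. By Lemma~\ref{simple}, it is at most $8,8,6,4$, respectively. This is a contradiction.

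\emph{Case $e=7$.} By~\eqref{sm} and Lemma~\ref{simple}, $s=3$ and $m=10$. Then
\[
|Y|^2\le21-18=3,\qquad |Z|^2\le70+90=160,\qquad \langle Y,Z\rangle\le-30 .
\]
This contradicts the Cauchy--Schwarz inequality.

\emph{Case $e=8$.} Here $1\le s\le3$ and $m\ge14-2s$. The double vectors have pairwise nonpositive products, and each has negative product with $Y$. So they are linearly independent, and $m\le8$. This forces $s=3$. But then $|Y|^2\le24-24=0$, while $\langle Y,Z\rangle<0$.

\emph{Case $e=9$.} Here $s\le2$, and $k:=s+m\ge12-s\ge10$. We have
\[
0\le|Y+Z|^2\le 9k-k(k-1)-4s(s-1).
\]
This forces $k=10$ and $s\le1$, contradicting $k\ge12-s$.
\end{proof}

\begin{lem}\label{two}
If some directrix has weight $2$, then the sum of the weights of all directrices is at most $12$.
\end{lem}

\begin{proof}
Let $\alpha_0$ have weight $2$, and let $A_0$ be its plane. The plane of a general generator meets $A_0$ along a line. So the projection from $A_0$ contracts this generator to a point. Since $\Phi$ is not contained in $P^3$, we obtain a nonconstant map $\varphi\colon B\to\Gamma$ onto a curve. Let $\nu$ be its degree.

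Let $\alpha\ne\alpha_0$ be a directrix. The projection maps $\alpha$ onto $\Gamma$ with some degree $r_\alpha\in\{1,2\}$. In particular, the plane of $\alpha$ meets $A_0$ in at most one point. Computing the degree of $\sigma_\alpha\to\Gamma$ in two ways gives
\[
a_\alpha\nu=d_\alpha r_\alpha .
\]
If $a_\alpha=2$, then the two points of a generator on $\alpha$ have the same projection, so $r_\alpha=2$. Thus $d_\alpha\in\{\nu/2,\nu\}$ in all cases, and $d_\alpha=\nu$ if $a_\alpha=2$.

Take a general generator $\beta$. The generators through a moving point of $\beta\cap\alpha$ have the same image under $\varphi$ as $\beta$. There are $\nu-1$ generators other than $\beta$ with this image, and each meets $\beta$ at most twice. So, for any finite set of directrices other than $\alpha_0$,
\begin{equation}\label{cospheric}
\sum_{\alpha\ne\alpha_0}a_\alpha(d_\alpha-1)\le2(\nu-1).
\end{equation}

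\emph{Case $\nu\ge3$.} The integer $d_\alpha$ is at least $\nu/2$, so $d_\alpha-1\ge(\nu-1)/3$. By~\eqref{cospheric}, the total weight is at most $2+6$.

\emph{Case $\nu=2$.} By~\eqref{cospheric}, the directrices $\alpha\neq\alpha_0$ with $d_\alpha=2$ have total weight at most $2$. All other directrices $\alpha\ne\alpha_0$ are simple. By Lemma~\ref{simple}, the total weight is at most $2+2+8$.

\emph{Case $\nu=1$.} All directrices of weight $1$ are simple. So it suffices to show that at most two directrices have weight $2$. Suppose there are three, with planes $A_0,A_1,A_2$. As shown above, any two of these planes meet in at most one point.

The plane of a general generator meets $A_0$ and $A_1$ along two distinct lines, and these lines intersect. Hence $A_0$ and $A_1$ span a space $P^4$ containing this plane, and therefore containing $\Phi$. In the dual $P^4$, the planes $A_i$ become three pairwise skew lines. The planes of the generators become infinitely many common transversals of these lines. So the three lines span a $P^3$, and the transversals form a regulus. A regulus is a conic in the Pl\"ucker embedding, so $w=2$. This contradicts $w\ge e\ge3$.
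\end{proof}

\begin{proof}[Proof of Theorem~\ref{twelve}]
Combine Lemmas~\ref{one} and~\ref{two}.
\end{proof}

\section{Construction results}\label{s-ex}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
For $(x,y)=(\cos\theta,\sin\theta)$, consider the vectors
\[
U=(x,\,y,\,0,\,0),\qquad V=(0,\,0,\,x^2-y^2,\,\sqrt3\,xy)
\]
in $\R^4$. Let $\beta_\theta\subset S^3$ be the great circle in their span. We have
\[
|\sqrt3\,zU+V|^2=3z^2(x^2+y^2)+x^4+x^2y^2+y^4=
\begin{cases}(2x^2+y^2)^2,& z=\pm x,\\ (x^2+2y^2)^2,& z=\pm y.\end{cases}
\]
Consider the following twelve points of $\beta_\theta$:
\[
\pm U,\qquad \pm\frac{V}{|V|},\qquad
\pm\frac{V\pm\sqrt3\,xU}{2x^2+y^2},\qquad
\pm\frac{V\pm\sqrt3\,yU}{x^2+2y^2}.
\]
They are distinct for $0<\theta<\pi/4$. As $\theta$ varies, the first four move along two great circles. Each of the other eight has homogeneous coordinates that are quadratic forms in $x,y$, so it also moves along a circle.

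Let $\theta$ run through a short interval in $(0,\pi/4)$. The twelve points then trace pairwise disjoint red arcs. The circles $\beta_\theta$ are pairwise disjoint, because the directions of $U$ and of $V$ both depend injectively on $\theta$. Remove from each $\beta_\theta$ a short open arc avoiding the twelve points. We obtain a $(12,\infty)$-grid.

The lines spanned by $U$ and $V$ sweep the irreducible cubic
\[
\sqrt3\,x_1x_2x_3=(x_1^2-x_2^2)\,x_4
\]
in $P^3$. The surface $\Phi$ swept by the conics $\beta_\theta$ is the full preimage of this cubic under the double cover $Q\to P^3$. So $\Phi$ is irreducible and has degree $6$.

The surface $\Phi$ is not celestial. This follows from \cite[Theorem~1]{L}, and can also be seen directly. The Hodge index theorem gives $6F^2\le4$, so $F^2=0$. In Lemma~\ref{canonical} we have $e=3$, and hence $\eps=0$. A second family of circles would give a curve $G$ with $H\cdot G=2$, $G^2\ge0$ and $G\cdot F\ge1$. By~\eqref{hodge}, $G\cdot F=1$. Then $G^2=-1$ by~\eqref{square}, a contradiction.

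Suppose that nine red arcs lie on a celestial surface or a Darboux cyclide $\Psi$. By Lemma~\ref{nine}, all blue circles lie on $\Psi$, so $\Phi\subset\Psi$. A cyclide has degree at most $4$, which is too small. A celestial surface is irreducible, so it would coincide with $\Phi$. Both cases are impossible.
\end{proof}

The last paragraph applies equally to celestial surfaces in any $S^n\supset S^3$. So the number $13$ is sharp in every dimension. The directrices above have total weight $2+2+8$, so Theorem~\ref{twelve} is sharp as well.

\begin{proof}[Proof of Theorem~\ref{ten}]
We work in $S^3=(\C^2\setminus0)/\R_{>0}$ with coordinates $(z_1,z_2)$. Put
\[
\zeta=z_1/z_2,\qquad \eta=z_2/z_1,\qquad g(z_1,z_2)=(z_1,-z_2).
\]
The level sets of $\zeta$ are the Hopf circles. Fix a sufficiently small $\kappa>0$. The sign $\approx$ means equality up to $O(\kappa)$.

\emph{Step 1: two families of blue circles.} For $\phi,\chi\in\R/2\pi$, consider the circles
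\[
\beta_\phi=\{e^{i\phi}(\kappa+i\cos\theta,\ \sin\theta)\},\qquad
\beta'_\chi=\{e^{i\chi}(\sin\theta,\ \cos\theta+i\kappa)\},
\]
where $\theta$ runs through $\R$. We have $g\beta_\phi=\beta_\phi$ and $g\beta'_\chi=\beta'_{\chi+\pi}$.

Apart from its two points with $z_2=0$, the circle $\beta_\phi$ is mapped by $\zeta=x+iy$ bijectively onto the hyperbola
\[
\Gamma\colon\ x^2=\kappa^2(1+y^2).
\]
Each point with $\zeta\in\Gamma$ lies on exactly one circle $\beta_\phi$, and $\phi\equiv\arg z_2\pmod\pi$. Likewise, apart from its two points with $z_1=0$, the circle $\beta'_\chi$ is mapped by $\eta$ bijectively onto the hyperbola
\[
\Gamma'\colon\ y^2=\kappa^2(1+x^2).
\]
Each point with $\eta\in\Gamma'$ lies on exactly one circle $\beta'_\chi$, and $\chi\equiv\arg z_1\pmod\pi$.

Two distinct circles of one family can meet only at the exceptional points. So they are disjoint unless their parameters differ by $\pm2\arctan\kappa$ modulo $\pi$.

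\emph{Step 2: eight red circles.} The conditions $\zeta\in\Gamma$ and $1/\zeta\in\Gamma'$ read
\[
x^2=\kappa^2(1+y^2),\qquad y^2=\kappa^2\bigl(x^2+(x^2+y^2)^2\bigr).
\]
They reduce to a quadratic equation for $y^2$ with two positive roots. This gives eight solutions. As $\kappa\to0$, four are asymptotic to $(\pm\kappa,\pm\kappa^2)$ and four to $(\pm1,\pm1/\kappa)$. At all of them $\arg\zeta\approx0\pmod{\pi/2}$, and $|\zeta|\ne1$.

Colour the corresponding eight Hopf circles red. Each of them meets every $\beta_\phi$ and every $\beta'_\chi$ exactly once. Circles of different families can meet only on these Hopf circles. There the two values of $\arg z_2$ are $\phi$ and $\chi-\arg\zeta$ modulo $\pi$. Consequently,
\begin{equation}\label{apart}
\beta_\phi\cap\beta'_\chi=\emptyset\quad\text{if}\quad\phi\approx\tfrac\pi4\ \text{ and }\ \chi\approx0\pmod{\tfrac\pi2}.
\end{equation}

\emph{Step 3: two more red circles.} For small $c\in\C$, consider the circle
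\[
\alpha_c=\{(\bar u-\bar c,\ u+c):\ |u|=1\}.
\]
The circles $\alpha_0$ and $g\alpha_0$ are disjoint. They lie over $|\zeta|=1$, so they avoid the eight Hopf circles and the circles $z_1=0$ and $z_2=0$.

Define a small $\tau>0$ by $\sin2\tau=\kappa\sqrt2/\sqrt{1+\kappa^2}$. On $\alpha_0$ we have $\zeta=\bar u^2$ and $\eta=u^2$. So $\alpha_0$ crosses the surface $\zeta\in\Gamma$ transversally at the eight points with $\arg u\equiv\pi/4\pm\tau\pmod{\pi/2}$. It crosses the surface $\eta\in\Gamma'$ transversally at the eight points with $\arg u\equiv\pm\tau\pmod{\pi/2}$.

The first eight points lie on eight distinct circles $\beta_\phi$, with $\phi\equiv\arg u\pmod\pi$. These circles are pairwise disjoint, because $2\tau\sim\sqrt2\kappa$ whereas $2\arctan\kappa\sim2\kappa$. The other eight points lie on eight distinct circles $\beta'_\chi$, with $\chi\equiv-\arg u\pmod\pi$. The disjointness, transversality and distinctness just established persist for $\alpha_c$ with $c$ small.

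\emph{Step 4: the choice of $c$.} Put $u_1=e^{i\tau}$ and $u_2=ie^{i\tau}$. For $k=1,2$, let $\beta'_{\chi_k(c)}$ be the circle meeting $\alpha_c$ near $u=u_k$. Since $\alpha_{-c}=-\alpha_c$, the circle meeting $\alpha_c$ near $u=-u_k$ has parameter $\chi_k(-c)+\pi$. The other parameters are far from $\chi_k(c)+\pi$ when $c$ is small. Hence $\alpha_c$ meets $\beta'_{\chi_k(c)+\pi}$ if and only if
\[
\delta_k(c):=\chi_k(c)-\chi_k(-c)=0 .
\]

At a point of $\alpha_c$ with $z_1=\rho e^{i\chi}$, $\rho\in\R$, we have $\eta=e^{-2i\chi}+2ce^{-i\chi}/\rho$. Differentiate the condition $\eta\in\Gamma'$ at $c=0$. It follows that the differential of $\chi_k$ vanishes on $c$ exactly when $cu_k$ is tangent to $\Gamma'$ at $u_k^2$. These tangents are nearly horizontal. So the kernel of the differential is a line close to $\R$ for $k=1$, and close to $i\R$ for $k=2$.

Thus the differentials of $\delta_1$ and $\delta_2$ at $0$ are linearly independent. By the inverse function theorem, there is an arbitrarily small $c$ with $\delta_1(c)=0$ and $\delta_2(c)\ne0$.

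\emph{Step 5: the configuration.} The red circles are the eight Hopf circles, $\alpha_c$ and $g\alpha_c$. The blue circles are the eight circles $\beta_\phi$ meeting $\alpha_c$, together with $\beta'_{\chi_1(c)}$ and $\beta'_{\chi_2(c)}$. Circles of one colour are pairwise disjoint by Step~3, by~\eqref{apart}, and because $\chi_1-\chi_2\approx\pi/2\pmod\pi$.

Each blue circle meets each of the first nine red circles exactly once. Each of the eight circles $\beta_\phi$ is $g$-invariant, so it meets $g\alpha_c$ exactly once. Finally,
\[
\beta'_{\chi_k(c)}\cap g\alpha_c=g\bigl(\beta'_{\chi_k(c)+\pi}\cap\alpha_c\bigr)
\]
is a single point for $k=1$ and is empty for $k=2$. It remains to project stereographically from a point outside the twenty circles.
\end{proof}

\section{Conclusions and open problems}\label{s-end}

\subsection*{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
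Let $\alpha_1,\dots,\alpha_{13}$ be the circles containing the red arcs; some of them may coincide. They span a projective space of dimension at most $38$. Each blue circle has $13$ points in this space and hence lies in it. So it suffices to find $N$ for each of the finitely many $n\le37$. If all the $\alpha_i$ coincide, the whole grid lies on one circle, and hence on a $2$-sphere. Assume that this is not so.

Let $\mathcal T$ be the set of tuples $(\beta,p_1,\dots,p_{13})$, where $\beta$ is a circle and the points $p_i\in\beta\cap\alpha_i$ are real and pairwise distinct. As the circles $\alpha_i$ vary, the sets $\mathcal T$ form a single semialgebraic family. Take a cylindrical decomposition of this family into Nash cells, with the parameters as the first coordinates \cite[Chapters~2 and~9]{BCR}. It gives a constant $N$ such that every $\mathcal T$ is a union of fewer than $N$ cells, each the image of an open cube under an analytic semialgebraic map.

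Each blue arc of a $(13,N)$-grid gives a point of $\mathcal T$. Two of these points lie in the same cell. Join them by an analytic semialgebraic path
\[
t\mapsto(\beta_t,\,p_1(t),\dots,p_{13}(t)),\qquad t\in[0,1].
\]
The two blue arcs are disjoint, so every $p_i(t)$ is nonconstant. The circle $\beta_t$ is nonconstant too, since otherwise it would coincide with every $\alpha_i$. The Zariski closure of the family $\beta_t$ is therefore an irreducible curve, and its members sweep a circled surface $\Phi$. This surface contains infinitely many points of each $\alpha_i$, so it contains all the red arcs.

Suppose that $\Phi$ is not celestial. Then $F^2=0$ by Lemma~\ref{moving}. For all but finitely many $t$, the $13$ distinct points $p_i(t)$ lift to the fibre over $\beta_t$, and the lift of $p_i(t)$ lies on $\sigma_{\alpha_i}$. Indeed, the rest of the preimage of $\alpha_i$ in $S$ consists of finitely many points, contracted curves and components of fibres. So each red circle is a directrix, and its weight is at least the number of red arcs on it. The total weight is at least $13$, which contradicts Theorem~\ref{twelve}.

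Thus $\Phi$ is celestial. Every blue circle has $13$ points on $\Phi$, so it lies on $\Phi$ by Lemma~\ref{nine}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
By Theorem~\ref{main}(a), the grid lies on a celestial surface. By the theorem of \cite{SK} quoted in the introduction, a M\"obius transformation takes an open piece of this surface into (E), (C) or (D). The surface is irreducible, so all of it is taken into the Zariski closure of that set.

Each of the sets (E) and (C) is contained in a celestial surface. So the last assertion follows from Theorem~\ref{main}(b).
\end{proof}

\subsection*{Open problems}

The constant $N$ above comes from a cell decomposition and is presumably far from optimal.

\begin{problem}
Find the least $N$ in Theorem~\ref{main}(a). Find the least $k$ such that every $(k,k)$-grid lies on a celestial surface. By Theorem~\ref{main}, this $k$ exists and is at least $13$.
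\end{problem}

The twelve red arcs in \S\ref{s-ex} lie on ten circles.

\begin{problem}
Is the largest number of directrices of a circled, non-celestial surface, counted without weights, equal to $10$, $11$ or $12$?
\end{problem}

\end{document}
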